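\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\f}{{\cal O}}
\newcommand{\OM}{\Omega^{1}M}
\newcommand{\lon}{\longrightarrow}
\newcommand{\p}{\partial}
\newcommand{\sym}{{\sf sym}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Defining equations and affine connections\\ on Kodaira moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merkulov's theorem on the canonical torsion-free affine connection of a
Kodaira moduli space is given a short proof, in which the connection is
obtained by differentiating the equation of the family twice.
\end{abstract}

\sloppy

\paragraph{0. Introduction.}
Consider a family of compact complex submanifolds $X_t$ of a complex manifold
$Y$, with normal bundles $N_t$ and parameter space $M$. Kodaira \cite{Kodaira}
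gave a criterion for the existence of families which are complete, in the sense
that $T_tM=H^0(X_t,N_t)$. Penrose \cite{Penrose} found that for certain
rational curves in a 3-fold the space $M$ inherits a differential geometry from
$Y$. Merkulov \cite{Me} then proved a general theorem of this kind: if the
$N_t$ are restrictions of one vector bundle $E$ on $Y$, and if
$N_t\otimes S^2(N_t^*)$ has no cohomology in degrees $0$ and $1$, then $M$ has
a canonical torsion-free affine connection, and the $X_t$ passing through any
given point of $Y$ form a totally geodesic subspace.

The argument in \cite{Me} works with one $X_t$ at a time. It forms two
extensions of sheaves on the first infinitesimal neighbourhood of $X_t$, shows
that their difference is a vector bundle on $X_t$, and maps the second-order
tangent space of $M$ to the sections of the dual bundle $\Delta^{[2]}_{X_t}$.
The last two steps are coordinate computations, which are quoted from
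elsewhere, and the statement about geodesics is left to the reader. Computations
of this type are carried out by Merkulov and Pedersen \cite{MP} for the
projective connection of a family of hypersurfaces, where they take several
pages. They become short when $Y$ is fibred over $\CP^1$, the case treated by
Dunajski and Gundry \cite{DG} and by Gundry \cite{Gundry}.

In this paper we prove the general theorem without these auxiliary bundles and
without transition functions. Suppose for a moment that $M$ is an open set in an
affine space of sections of $E$, and that $X_t$ is the zero locus of the section
$t$. Then the equation $f(y,t)=t(y)$ of the family has zero Hessian in $t$ for
the flat connection on $M$. In general, the cohomological assumptions provide a
unique $E$-valued equation of the family {\em up to terms of third order}, and
we define the connection by requiring its Hessian in $t$ to vanish at all
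$(y,t)$ with $y\in X_t$. Along a geodesic, $f(y,\cdot)$ then satisfies a linear
differential equation, and this gives the totally geodesic subspaces. The only
substantial result we quote is Grauert's base change theorem. It serves to pass
from the individual $X_t$ to the family, a passage which is also made in
\cite{MP}.

The statements of Theorems~\ref{main}, \ref{lambda} and \ref{theta}, and the
idea of looking for a connection in the second infinitesimal neighbourhood, are
due to \cite{Me,MP}. Two of our tools are classical: lifting sections from one
infinitesimal neighbourhood to the next (see, e.g., \cite{Griffiths}), and
differentiating sections of a bundle pulled back from $Y$ while $y$ is held
fixed, as in the Ward correspondence \cite{Ward}. Normalizing defining functions
order by order is also a familiar device in other parts of geometry
\cite{Fefferman,BS}.

The proof of the main theorem is complete at the end of section~3. Section~4
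derives the other existence theorems of \cite{Me,MP} by the same method, and
section~5 recovers the known formula for fibred manifolds. The holonomy
estimates of \cite{Me} are not discussed.

\paragraph{1. Complete families and alpha subspaces.}
All manifolds, bundles, sections and connections are holomorphic. An analytic
family $\{X_t\hookrightarrow Y\mid t\in M\}$ of compact submanifolds is a
submanifold $F\subset Y\times M$, with projections
$$
Y\stackrel{\mu}{\longleftarrow}F\stackrel{\nu}{\lon}M,
$$
such that $\nu$ is a proper submersion with fibres $X_t\times\{t\}$. The normal
bundle $N$ of $F$ in $Y\times M$ restricts to $N_t$ on $X_t$. We use Grauert's
theorem (\cite{Grauert}; see also \cite[Theorem I.8.5]{BHPV}) in the following
form.
\begin{quote}
(G) {\em If $V$ is a vector bundle on $F$ and $\dim H^q(X_t,V|_{X_t})$ does not
depend on $t$, then $R^q\nu_*V$ is locally free, and restriction identifies its
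fibre at $t$ with $H^q(X_t,V|_{X_t})$.}
\end{quote}

We regard a local vector field $v$ on $M$ as the vector field $(0,v)$ on
$Y\times M$, and write $\bar v$ for the section of $N$ which it defines along
$F$. Up to sign, $v\mapsto\bar v$ is the Kodaira map. The family is
{\em complete} if this map $T_tM\to H^0(X_t,N_t)$ is bijective for every $t$.
By (G) we then have an isomorphism of sheaves
\begin{equation}\label{kod}
TM\stackrel{\simeq}{\lon}\nu_*N,\qquad v\longmapsto\bar v .
\end{equation}

For $y\in Y$, the {\em alpha subspace} $\alpha_y$ is the smooth locus of the
analytic set $\nu(\mu^{-1}(y))=\{t\mid y\in X_t\}$. A submanifold of $M$ is
{\em totally geodesic} if every geodesic tangent to it at a point lies in it
near that point.

\paragraph{2. Normalized equations.}
Let $E$ be a vector bundle on $Y$. The condition $E|_{X_t}=N_t$ means that these
bundles are identified, holomorphically in $t$; that is, an isomorphism
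$\mu^*E=N$ is given.\footnote{As in \cite{Me}, this must be distinguished from
an abstract isomorphism for each $t$. The latter would not suffice in
Theorem~\ref{main}: for $E=\f(1)$ and the lines in $\CP^2$, the moduli space is
a projective plane, which has no holomorphic affine connection.} For example, a
distribution $E\subset TY$ complementary to every $TX_t$ has this property.

We denote the pull-back of $E$ to $Y\times M$ by the same letter. If $f$ is a
local section of it, then $t\mapsto f(y,t)$ takes values in the fixed vector
space $E_y$. Hence the derivative $vf$ is well defined for any vector field $v$
on $M$.

Let $I$ be the ideal sheaf of $F$ in $Y\times M$. Since $I/I^2=N^*$,
$I^2/I^3=S^2(N^*)$ and $E|_F=N$, the inclusions $I^3E\subset I^2E\subset IE$
give an exact sequence of sheaves of abelian groups on $F$,
\begin{equation}\label{seq}
0\lon N\otimes S^2(N^*)\lon IE/I^3E\stackrel{d}{\lon}N\otimes N^*\lon 0 ,
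\end{equation}
where $d$ is the derivative in the directions normal to $F$. A local section $f$
of $IE$ with $df={\rm id}_N$ will be called a {\em normalized equation} of $F$.
By the implicit function theorem its components generate $I$ near $F$, and by
definition
\begin{equation}\label{first}
(vf)|_F=\bar v .
\end{equation}

\paragraph{3. The affine connection on $M$.}
The following is Theorem~1 of \cite{Me}.

\begin{theorem}\label{main}
Consider a complete family $\{X_t\hookrightarrow Y\mid t\in M\}$, a domain
$M_0\subseteq M$, and a vector bundle $E$ on $Y$ with $E|_{X_t}=N_t$ over $M_0$.
Assume that
$$
H^0\left(X_t,N_t\otimes S^2(N_t^*)\right)=
H^1\left(X_t,N_t\otimes S^2(N_t^*)\right)=0,\qquad t\in M_0 .
$$
Then these data determine canonically a torsion-free affine connection on $M_0$
for which all the subspaces $\alpha_y\cap M_0$ are totally geodesic.
\end{theorem}

\noindent{\em Proof}. We may take $M=M_0$.

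{\em Step 1: the equation}. By (G), both $\nu_*$ and $R^1\nu_*$ of the first
term of (\ref{seq}) vanish. Hence $\nu_*(IE/I^3E)\to\nu_*(N\otimes N^*)$ is an
isomorphism, and ${\rm id}_N$ has a unique lift $s\in H^0(F,IE/I^3E)$. The local
representatives $f$ of $s$ are normalized equations which agree modulo $I^3E$.

{\em Step 2: the connection}. Let $u,v$ be vector fields on an open set
$U\subset M$. The second-order operator $uv$ maps $I^3E$ into $IE$, so the
restrictions $(uvf)|_F$ patch to a section of $N$ over $\nu^{-1}(U)$. By
(\ref{kod}) there is a unique vector field $\nabla_uv$ on $U$ with
\begin{equation}\label{def}
\overline{\nabla_uv}=(uvf)|_F .
\end{equation}
It is additive in $u$ and in $v$, and for a function $g$ on $U$ we have
$$
(gu)vf=g\,uvf,\qquad u(gv)f=g\,uvf+u(g)\,vf,\qquad uvf-vuf=[u,v]f .
$$
By (\ref{first}), these identities say that $\nabla$ is a torsion-free
connection. No choice has entered its definition.

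{\em Step 3: the geodesics}. Let $y\in X_{t_0}$, let $f$ represent $s$ near
$(y,t_0)$, and let $\Gamma^c_{ab}$ be the Christoffel symbols of $\nabla$ in
coordinates $t^a$ near $t_0$. By (\ref{first}) and (\ref{def}), the left-hand
side of
\begin{equation}\label{hess}
\p_a\p_bf-\Gamma^c_{ab}\,\p_cf=C_{ab}\,f
\end{equation}
vanishes on $F$. As the components of $f$ generate $I$, equation (\ref{hess})
holds near $(y,t_0)$ for some holomorphic matrices $C_{ab}$. Let $t(\tau)$ be a
geodesic with $t(0)=t_0$, and put $h(\tau)=f(y,t(\tau))$. Since
$\ddot t^c=-\Gamma^c_{ab}\dot t^a\dot t^b$, the chain rule gives the linear
equation
$$
\ddot h=\left(C_{ab}\,\dot t^a\dot t^b\right)h .
$$
If the geodesic is tangent to $\alpha_y$ at $t_0$, then $h(0)=\dot h(0)=0$,
because $f(y,\cdot)$ vanishes on $\alpha_y$. Therefore $h=0$. So for small
$\tau$ the geodesic stays in $\nu(\mu^{-1}(y))$, and hence in its open subset
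$\alpha_y$. $\Box$
\vspace{2mm}

Step 3 makes no assumption on the rank of $f(y,\cdot)$, so $N_t$ need not be
generated by its global sections. The same step shows that there are in fact no
singular points to remove in the definition of $\alpha_y$.

\begin{corollary}\label{smooth}
Under the assumptions of Theorem~\ref{main}, each set
$\nu(\mu^{-1}(y))\cap M_0$ is smooth.
\end{corollary}
{\em Proof}. Let $t_0$ be a point of this set, and let $K\subset T_{t_0}M$ be
the kernel of the differential of $f(y,\cdot)$. If $\dot t(0)\in K$, then again
$h(0)=\dot h(0)=0$, so the set contains the germ of the submanifold
$\exp_{t_0}K$. By the implicit function theorem it is contained, near $t_0$, in
a submanifold of dimension $\dim K$. The three germs therefore coincide. $\Box$

\paragraph{4. Equivalence classes of affine connections.}
Through (\ref{kod}), sections of $\nu_*(N\otimes S^2(N^*))$ and of
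$\nu_*(N\otimes N^*)$ define tensors on $M$. Following \cite{Me}, we denote the
resulting subsheaves by $\Lambda\subset TM\otimes S^2(\OM)$ and
$\Theta\subset TM\otimes\OM$. Torsion-free connections on the members of an open
cover form a $\Lambda$-{\em connection} if their differences lie in $\Lambda$.
They form a $\Theta$-{\em connection} if their differences lie in
$\sym(\Theta\otimes\OM)$, where $\sym$ symmetrizes the two covariant indices. A
submanifold is totally geodesic for such a structure if it is so for every local
representative.

\begin{theorem}\label{lambda}
If the assumption on $H^0$ is dropped from Theorem~\ref{main}, the remaining
data determine canonically a $\Lambda$-connection on $M_0$ for which all the
subspaces $\alpha_y\cap M_0$ are totally geodesic.
\end{theorem}
{\em Proof}. The map of sheaves in Step~1 is still onto. So ${\rm id}_N$ has
lifts $s$ over $\nu^{-1}(U)$ for small $U$, and Steps~2 and~3 apply to each of
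them. A lift is unique up to adding an arbitrary section $B$ of
$N\otimes S^2(N^*)$. We identify $I^2/I^3$ with $S^2(N^*)$ by taking second
derivatives, so that normalized equations $f,f'$ whose difference has class $B$
satisfy
\begin{equation}\label{change}
(uvf'-uvf)|_F=B(\bar u,\bar v).
\end{equation}
Locally, then, the connections (\ref{def}) make up exactly one class modulo
$\Lambda$. $\Box$

\begin{theorem}\label{theta}
Consider a complete family with $H^1(X_t,N_t\otimes N_t^*)=0$ for all $t$ in a
domain $M_0$. Assume either that {\rm (a)} $E|_{X_t}=N_t$ over $M_0$ for a given
vector bundle $E$ on $Y$, or that {\rm (b)} the $X_t$ are hypersurfaces. Then
these data determine canonically a $\Theta$-connection on $M_0$ for which all
the subspaces $\alpha_y\cap M_0$ are totally geodesic.
\end{theorem}
{\em Proof}. Take $M=M_0$. Let $f_i$ run over all normalized equations in case
(a), and over all local generators of $I$ in case (b). The normal derivative
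$df_i$ is invertible, so $D_i(u,v)=(df_i)^{-1}(uvf_i)|_F$ is a local section of
$N$. On overlaps,
$$
D_i(u,v)-D_j(u,v)=b_{ij}(u)\,\bar v+b_{ij}(v)\,\bar u .
$$
In case (a) this is (\ref{change}), with
$b_{ij}(u)=\frac12B_{ij}(\bar u,\cdot)$ and $B_{ij}$ the class of $f_i-f_j$. In
case (b) it is the Leibniz rule, with $b_{ij}(u)=(u\log(f_i/f_j))|_F$.

In both cases $b_{ij}+b_{jk}=b_{ik}$, so $\{b_{ij}\}$ is a cocycle with values
in $N\otimes N^*\otimes\nu^*\OM$. By (G), $R^1\nu_*$ of this bundle vanishes.
Hence $b_{ij}=\theta_i-\theta_j$ over $\nu^{-1}(U)$ for small $U$, and the
right-hand side of
$$
\overline{\nabla_uv}=D_i(u,v)-\theta_i(u)\,\bar v-\theta_i(v)\,\bar u
$$
does not depend on $i$. The added terms are symmetric and $\f_M$-bilinear, so
$\nabla$ is a torsion-free connection as in Step~2. The cochain $\{\theta_i\}$
is unique up to an arbitrary section of $\nu_*(N\otimes N^*)\otimes\OM$, so
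locally these connections make up exactly one class modulo
$\sym(\Theta\otimes\OM)$.

Finally, for $f=f_i$ the right-hand side of (\ref{hess}) gains the terms
$A_a\p_bf+A_b\p_af$, where $A_a$ is any extension of
$df\circ\theta_i(\p_a)\circ(df)^{-1}$ off $F$. The equation for $h$ gains the
term $2A_a\dot t^a\dot h$. It is still linear and homogeneous, so Step~3 applies.
$\Box$
\vspace{2mm}

Theorems~\ref{lambda} and~\ref{theta}(a) are Theorems~2 and~3 of \cite{Me}. For
connected hypersurfaces we have $N\otimes N^*=\f_F$ and
$\Theta=\f_M\cdot{\rm id}$, so a $\Theta$-connection is a projective connection.
Thus Theorem~\ref{theta}(b) contains Theorem~4 of \cite{Me}. Since the vanishing
of $H^1(X_t,\f_{X_t})$ is an open condition on $t$ by semicontinuity
\cite{Grauert}, it also gives Corollary~5 of \cite{Me} and the main theorem of
\cite{MP}.

\paragraph{5. Fibred ambient manifolds.}
Suppose that the $X_t$ are sections of a submersion $\pi:Y\to X$, and let $E$ be
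the vertical tangent bundle. Choose a base coordinate $z$ and a fibre coordinate
$w$, both vector valued, write $X_t$ as $w=\phi(z,t)$, and put $x=w-\phi(z,t)$.
In the frame $\p/\p w$, a normalized equation has the form
$$
f=x-{\textstyle\frac12}\,\sigma(x,x)\quad\bmod I^3E ,
$$
with a symmetric bilinear map $\sigma$ depending on $(z,t)$. Definition
(\ref{def}) becomes
$$
\Gamma^c_{ab}\,\p_c\phi=\p_a\p_b\phi+\sigma(\p_a\phi,\p_b\phi).
$$
Let $\hat w(z,w)$ be another fibre coordinate, and let $P$ and $Q$ be its first
and second derivatives in $w$ along $F$. Then $\hat x=Px+\frac12Q(x,x)+\cdots$,
while the components of a section of $E$ are multiplied by
$P+Q(x,\cdot)+\cdots$. So $f$ and $\hat f$ agree modulo $I^3E$ exactly when
$$
Q=P\sigma-\hat\sigma(P\,\cdot\,,P\,\cdot\,).
$$
The last two displayed equations are the ones by which Merkulov's connection is
computed in \cite[\S1.2.2]{Gundry}.

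{\em Example}. Let $X_t\simeq\CP^1$ and $N_t\simeq{\mathbb C}^{2k}\otimes\f(1)$.
Then $N_t\otimes S^2(N_t^*)$ is a sum of copies of $\f(-1)$, so
Theorem~\ref{main} applies, and the last equation has a unique solution
$\{\sigma\}$. For $k=1$ this is the setting of the non-linear graviton
\cite{Penrose}.

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
{\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{BS} S.~Blitz and J.~\v{S}ilhan, Holography of higher codimension
submanifolds: Riemannian and conformal, arXiv:2405.07692.

\bibitem{DG} M.~Dunajski and J.~Gundry, Non-relativistic twistor theory and
Newton--Cartan geometry, {\em Comm.\ Math.\ Phys.} {\bf 342} (2016),
1043--1074; arXiv:1502.03034.

\bibitem{Fefferman} C.~Fefferman, Monge--Amp\`ere equations, the Bergman kernel,
and geometry of pseudoconvex domains, {\em Ann.\ of Math.} {\bf 103} (1976),
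395--416.

\bibitem{Grauert} H.~Grauert, Ein Theorem der analytischen Garbentheorie und die
Modulr\"aume komplexer Strukturen, {\em Publ.\ Math.\ IH\'ES} {\bf 5} (1960),
5--64.

\bibitem{Griffiths} P.~A.~Griffiths, The extension problem in complex analysis
II: embeddings with positive normal bundle, {\em Amer.\ J.\ Math.} {\bf 88}
(1966), 366--446.

\bibitem{Gundry} J.~Gundry, Kodaira families and Newton--Cartan structures with
torsion, arXiv:1704.00759.

\bibitem{Kodaira} K.~Kodaira, A theorem of completeness of characteristic
systems for analytic families of compact submanifolds of complex manifolds,
{\em Ann.\ of Math.} {\bf 75} (1962), 146--162.

\bibitem{Me} S.~A.~Merkulov, Geometry of Kodaira moduli spaces,
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 124} (1996), 1499--1506;
arXiv:dg-ga/9503012. Theorem numbers refer to the arXiv version.

\bibitem{MP} S.~Merkulov and H.~Pedersen, Projective structures on moduli spaces
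of compact complex hypersurfaces, {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 125}
(1997), 407--416; arXiv:dg-ga/9503015.

\bibitem{Penrose} R.~Penrose, Nonlinear gravitons and curved twistor theory,
{\em Gen.\ Rel.\ Grav.} {\bf 7} (1976), 31--52.

\bibitem{Ward} R.~S.~Ward, On self-dual gauge fields, {\em Phys.\ Lett.\ A}
{\bf 61} (1977), 81--82.

\end{thebibliography}

\end{document}
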